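\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\DI}{\mathbf{DI}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\done}{\hfill$\spadesuit$\medskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Schmidt's problem for uncountably many weights and the density of trajectories in the space of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
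\maketitle

\begin{abstract}
Let $W$ be a set of weights for Diophantine approximation of real $m\times n$ matrices. We show that the matrices which are badly approximable for every weight in $W$ form a set of full Hausdorff dimension only if $W$ is countable. The converse is the general form of Schmidt's conjecture, which is known to be true. The same criterion is obtained for Dirichlet improvable matrices. Both results follow from a statement about the space of lattices: outside a set of matrices of positive codimension, all but countably many weights in a given compact set give rise to a dense trajectory. No restriction is placed on $m$, $n$ or the structure of $W$. For $m,n\ge2$ an uncountable intersection of badly approximable sets can have dimension at least $mn-1$.
\end{abstract}

\section{Introduction}

A system of linear forms can be approximated in many ways, since each form and each variable may be given its own weight. Every choice of weights has its own set of badly approximable systems. These sets are null and of full dimension. A problem raised by Schmidt in the early eighties asks how they meet one another. After a long series of works, it is now known that any countable family of them has an intersection of full dimension. In this paper we show that this holds for no other family.

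\subsection{Background and the general problems}\label{back}

\noindent{\em Approximation with weights.} Fix $m,n\in\N$ with $d:=m+n\ge3$. A {\em weight} is a vector $\bw=(r_1,\dots,r_m;s_1,\dots,s_n)$ of positive numbers with $\sum r_i=\sum s_j=1$. Let $\cW$ be the set of all weights. For $\theta>0$ let $\cW_\theta$ be the set of weights with no coordinate less than $\theta$. Given a real $m\times n$ matrix $A$ with rows $A_1,\dots,A_m$, put
$$
c_\bw(A)\ :=\ \inf_{\bq\in\Z^n\setminus\{0\}}\ \max_{i}\|A_i\bq\|^{1/r_i}\,\cdot\,\max_{j}|q_j|^{1/s_j}\ ,
$$
where $\|\cdot\|$ is the distance to the nearest integer. The matrix $A$ is {\em $\bw$--badly approximable} if $c_\bw(A)>0$. It is {\em $\bw$--Dirichlet improvable} \cite{KW} if there is a constant $c<1$ such that the system
$$
\|A_i\bq\|<c\,Q^{-r_i}\quad(1\le i\le m),\qquad |q_j|<c\,Q^{s_j}\quad(1\le j\le n)
$$
has a solution $\bq\in\Z^n\setminus\{0\}$ for all large $Q$. The corresponding sets of matrices are denoted by $\Bad(\bw)$ and $\DI(\bw)$. The first is contained in the second (see \S\ref{dioph}). We write $\dim$ for Hausdorff dimension and $\dim_P$ for packing dimension, so that $\dim\le\dim_P$.

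\medskip
\noindent{\em Countable intersections.} Schmidt \cite{Sch83} conjectured that some point of the plane is badly approximable for both of the weights $(1/3,2/3)$ and $(2/3,1/3)$. Badziahin, Pollington and Velani \cite{BPV} proved this. They obtained full dimension for countable families of planar weights under a technical condition, which was removed by An \cite{An}. For vectors in higher dimensions the corresponding results are due to Beresnevich \cite{Ber} and to Beresnevich, Nesharim and Yang \cite{BNY}. Very recently Wu \cite{Wu} has shown that $\Bad(\bw)$ is hyperplane absolute winning for all $m$, $n$ and $\bw$. This property is preserved by countable intersections and implies full dimension \cite{BFKRW}. Thus we have the following statement.

\medskip
\noindent{\bf The Countable Intersection Theorem.} {\em If $W\subset\cW$ is finite or countable, then}
$$
\dim\bigcap_{\bw\in W}\Bad(\bw)\ =\ mn\ .
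$$

\noindent It leaves two questions unanswered.

\medskip
\noindent{\bf Problem 1.} Is there an uncountable set $W$ for which the conclusion remains true?

\medskip
\noindent{\bf Problem 2.} For an infinite set $W\subset\cW_\theta$, can the conclusion remain true if we insist that $\inf_{\bw\in W}c_\bw(A)>0$?

\medskip
The closest earlier result that we know of concerns the family of {\em all} weights in the plane. A point with $\inf_{\bw\in\cW}c_\bw>0$ is a counterexample to Littlewood's conjecture. Einsiedler, Katok and Lindenstrauss \cite{EKL} proved that such points form a set of dimension zero. Their argument averages over an open cone of diagonal matrices. There is no such cone when $W$ is a thin Cantor set or a rapidly convergent sequence.

There are also `dimension drop' theorems for a single weight and a fixed constant; see for example \cite{KMi}. These cannot decide either problem. Since $\Bad(\bw)$ has full dimension, the codimension of $\{A:c_\bw(A)\ge\ve\}$ tends to zero with $\ve$. What is needed is a loss of dimension which is independent of $\ve$.

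\subsection{The Diophantine results}

Our answer to Problem 1 is the following criterion.

\begin{theorem}\label{thm1}
For any non-empty set $W\subset\cW$ the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] $W$ is finite or countable.
\item[{\rm(ii)}] $\dim\bigcap_{\bw\in W}\Bad(\bw)=mn$.
\item[{\rm(iii)}] $\dim\bigcap_{\bw\in W}\DI(\bw)=mn$.
\end{itemize}
The same is true with $\dim_P$ in place of $\dim$.
\end{theorem}

The implications from (i) are the Countable Intersection Theorem, and our contribution is the converse. The set $W$ need not be measurable. Problem 2 also has a negative answer, even if the weights are allowed to depend on the matrix.

\begin{theorem}\label{thm2}
For every $\theta>0$ there is a constant $c=c(m,n,\theta)>0$ with the following property. For all $A$ outside a set of packing dimension at most $mn-c$,
$$
\#\{\bw\in\cW_\theta\,:\,c_\bw(A)\ge\ve\}\ <\ \infty\qquad\text{for every }\ve>0\ .
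$$
\end{theorem}

In view of \cite{EKL} one might expect uncountable intersections to have dimension zero. In general this is far from the truth.

\medskip
\noindent{\bf Example:} {\em Block triangular matrices.} Let $m,n\ge2$ and consider
$$
A=\begin{pmatrix}A'&C\\0&A''\end{pmatrix}.
$$
Here $A'$ is a column of length $m-1$ and $A''$ is a row of length $n-1$, both badly approximable in the usual sense. The $(m-1)\times(n-1)$ block $C$ is arbitrary. For $0<\tau<1$ let
$$
\bw_\tau:=\Big(\frac{\tau}{m-1},\dots,\frac{\tau}{m-1},1-\tau\ ;\ \tau,\frac{1-\tau}{n-1},\dots,\frac{1-\tau}{n-1}\Big)\ .
$$
Write a non-zero integer vector as $\bq=(q_1,\bq'')$. If $\bq''\ne0$, then $\|A_m\bq\|\gg|\bq''|^{-(n-1)}$. If $\bq''=0$, then $\max_{i<m}\|A_i\bq\|\gg|q_1|^{-1/(m-1)}$. Hence $A\in\Bad(\bw_\tau)$ for every $\tau$. The admissible $A'$ and $A''$ form sets of full dimension \cite{Sch69}, and so
$$
\dim\bigcap_{0<\tau<1}\Bad(\bw_\tau)\ \ge\ (m-1)+(n-1)+(m-1)(n-1)\ =\ mn-1\ .
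$$

\subsection{Trajectories which miss an open set}

Let $G:=\mathrm{SL}_d(\R)$ and let $X:=G/\mathrm{SL}_d(\Z)$ be the space of unimodular lattices in $\R^d$. For $v\in\R^d$ with coordinate sum zero, let $a(v)$ be the diagonal matrix whose entries are the exponentials of the coordinates of $v$. Put
$$
u_A:=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix},\qquad \Lambda_A:=u_A\Z^d,\qquad
g^\bw_t:=a(tr_1,\dots,tr_m,-ts_1,\dots,-ts_n)\ .
$$
We call $\{g_t^\bw\Lambda_A:t\ge0\}$ the {\em $\bw$--trajectory} of $A$. Let $\cE_\theta$ be the set of matrices $A$ for which some non-empty open subset of $X$ is missed by the $\bw$--trajectory of $A$ for infinitely many $\bw\in\cW_\theta$. Both the open set and the weights may depend on $A$. The following is our main result.

\begin{theorem}\label{thm3}
For every $\theta>0$ there is a constant $c=c(m,n,\theta)>0$ such that
$$
\dim_P\cE_\theta\ \le\ mn-c\ .
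$$
\end{theorem}

Since the topology of $X$ has a countable base, we obtain at once the following statement.

\begin{corollary}\label{cor1}
For all $A$ outside a set of packing dimension at most $mn-c$, the $\bw$--trajectory of $A$ is dense in $X$ for all but countably many $\bw\in\cW_\theta$.
\end{corollary}

The idea of the proof is as follows. We vary one entry of $A$ in a short interval. Each weight rules out a small proportion of this interval, depending on the open set. If the parts ruled out by different weights are nearly independent, then sufficiently many weights rule out almost all of it. We select weights whose distances from a limit point form a lacunary sequence and add them one at a time. Each new trajectory is then far from the cluster formed by its predecessors, and mixing gives the required independence. The main task is to show that frequent failure of independence is exponentially unlikely, at a rate which depends neither on the open set nor on the distances between the weights.

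The constant $c$ so obtained is small, and we do not determine its best value. The example above suggests the following.

\begin{conjecture}
For every uncountable $W\subset\cW$ we have $\dim\bigcap_{\bw\in W}\Bad(\bw)\le mn-1$.
\end{conjecture}

\section{Proof of the Diophantine statements}\label{dioph}

In this section we assume Theorem \ref{thm3}. For vectors, $|\cdot|$ denotes the supremum norm. For $z\in X$ let $\lambda(z)$ be the least norm of a non-zero vector of $z$. The function $\lambda$ is continuous, and $\lambda\le1$ by Minkowski's theorem.

We recall the correspondence of Dani \cite{Dani} and Kleinbock \cite{Kl98}. Suppose that $t\ge0$ and $\ve\le1$. Then $\lambda(g^\bw_t\Lambda_A)<\ve$ precisely when there is an integer vector $\bq\neq0$ with $\|A_i\bq\|<\ve e^{-r_it}$ and $|q_j|<\ve e^{s_jt}$ for all $i,j$. In that case $c_\bw(A)<\ve^2$. Consequently
\begin{equation}\label{dani}
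\inf_{t\ge0}\lambda(g^\bw_t\Lambda_A)\ \ge\ c_\bw(A)^{1/2}
\end{equation}
and
\begin{equation}\label{dani2}
A\in\DI(\bw)\iff\limsup_{t\to\infty}\lambda(g_t^\bw\Lambda_A)<1\ .
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}

The inclusion $\Bad(\bw)\subset\DI(\bw)$ is known (see \cite{DS,KR}), and we recall the reason. If $A\in\Bad(\bw)$, then by (\ref{dani}) and Mahler's criterion the limit set of its trajectory is compact. It is invariant under $g_t^\bw$ for all $t\in\R$. If $A\notin\DI(\bw)$, this set contains a lattice $z$ with $\lambda(z)=1$. By Haj\'os' theorem \cite{Haj}, such a lattice contains a standard basis vector. Then $g_t^\bw z$ is unbounded as $t\to\infty$ or as $t\to-\infty$, a contradiction. Thus (ii) implies (iii). We already know that (i) implies (ii).

Now let $W$ be uncountable and choose $\theta$ so that $W\cap\cW_\theta$ is uncountable. Suppose that $A\in\DI(\bw)$. By (\ref{dani2}), for some $c'<1$ the part of its $\bw$--trajectory lying in the non-empty open set $\{\lambda>c'\}$ is contained in a compact smooth arc. Hence the trajectory is not dense. Corollary \ref{cor1} gives
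$$
\dim_P\bigcap_{\bw\in W}\DI(\bw)\ \le\ mn-c\ ,
$$
and so (iii) fails for both notions of dimension. \done

\subsection{Proof of Theorem \ref{thm2}}

Suppose that $c_\bw(A)\ge\ve$ for infinitely many $\bw\in\cW_\theta$. By (\ref{dani}) the corresponding trajectories all miss the open set $\{\lambda<\ve^{1/2}\}$. Hence $A\in\cE_\theta$. \done

\section{Large deviations for a single trajectory}

From now on $\theta\in(0,1)$ is fixed. A vector $v\in\R^d$ with coordinate sum zero is {\em $\theta$--admissible} if its first $m$ coordinates lie in $[\theta,1/\theta]$ and its last $n$ coordinates lie in $[-1/\theta,-\theta]$. Let $\I:=[0,1]^{mn}$, regarded as a set of matrices. The Lebesgue measure of a set $S$ is written $|S|$, and $\mu$ is the invariant probability measure on $X$.

{\em Unless otherwise indicated, all constants, including those implied by $\ll$, depend only on $m$, $n$ and $\theta$.}

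\subsection{Prerequisites}\label{pre}

Give $G$ the right invariant Riemannian metric defined by the Euclidean norm on matrices, and give $X$ the quotient metric. The open $\delta$--neighbourhood of $E\subset X$ is denoted by $E^\delta$. An element $g$ acts on $X$ with Lipschitz constant at most $\|\mathrm{Ad}\,g\|$. For $g=a(v)$ this is at most $e^{2|v|}$.

We use two standard facts. First, $\mu\{\lambda<\ve\}\ll\ve^d$. Second, the map $g\mapsto gz$ is injective on a ball about the identity of radius $\gg\lambda(z)^d$; see \cite{KM12}. The second implies that, for $0<\rho<1$, a $\rho$--separated subset of $\{\lambda\ge\rho\}$ has $\ll\rho^{-d^3}$ points. The balls of radius $2\rho$ about these points have bounded overlap, as is seen by lifting to $G$.

We also need two deeper results.

\medskip
\noindent{\bf Exponential mixing} (see \cite[\S3]{KM99}){\bf.} {\em There are $\kappa\in(0,1)$ and an $L^2$ Sobolev norm $\mathcal S$ such that, for all $g\in G$ and all smooth $\varphi,\psi$ on $X$ of finite norm,}
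\begin{equation}\label{mix}
\Big|\int\varphi(gz)\psi(z)\,d\mu(z)-\int\varphi\,d\mu\int\psi\,d\mu\Big|\ \ll\ \|g\|^{-\kappa}\,\mathcal S(\varphi)\,\mathcal S(\psi)\ .
\end{equation}

Let $E\subset X$ be a Borel set and $0<\delta<1$. Convolve the indicator function of $E^{\delta/2}$ with a bump function supported in the ball of radius $\delta/2$ in $G$. The result lies between the indicator functions of $E$ and $E^\delta$, and its Sobolev norm is $\ll\delta^{-C_0/2}$ for a constant $C_0$. Hence for all Borel sets $E_1,E_2$,
\begin{equation}\label{mixsets}
\mu(E_1\cap g^{-1}E_2)\ \le\ \mu(E_1^\delta)\,\mu(E_2^\delta)+O\big(\delta^{-C_0}\|g\|^{-\kappa}\big)\ .
\end{equation}

The next statement is a special case of \cite[Theorem 2.2]{Kl08}, which refines the estimate of Kleinbock and Margulis \cite{KM98}.

\medskip
\noindent{\bf Quantitative non-divergence.} {\em There is $\alpha\in(0,1]$ with the following property. Let $g\in G$, $z\in X$ and $0<\rho\le1$. Suppose that $\sup_{A\in\I}\mathrm{covol}(gu_A\Delta)\ge\rho^{\,\mathrm{rank}\,\Delta}$ for every non-zero subgroup $\Delta$ of $z$. Then for all $\ve>0$}
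\begin{equation}\label{qnd}
|\{A\in\I:\lambda(gu_Az)<\ve\}|\ \ll\ (\ve/\rho)^\alpha\ .
\end{equation}

Put $F:=\lambda^{-\alpha/2}$. Then $F\ge1$ and $F$ is integrable on $X$.

\subsection{Two auxiliary lemmas}

The arguments in this subsection are those of Kleinbock and Margulis \cite{KM12}. We include them because we need to know how the estimates depend on the base point.

\begin{lemma}\label{drift}
For every $(\theta/2)$--admissible $v$, every $t\ge0$ and every $z\in X$,
$$
\int_\I F(a(tv)u_Az)\,dA\ \ll\ 1+e^{-\alpha\theta t/(4d)}F(z)\ .
$$
\end{lemma}

\noindent{\bf Proof.} Let $1\le k<d$. Call a $k$--element subset of $\{1,\dots,d\}$ {\em leading} if it contains or is contained in $\{1,\dots,m\}$. In $\bigwedge^k\R^d$, the matrix $a(tv)$ multiplies each coordinate with leading index by at least $e^{\theta t/2}$.

Let $\xi\in\bigwedge^k\R^d$ be a decomposable unit vector, representing a subspace $V$. The subspaces $\{(-A\bq,\bq):\bq\in\R^n\}$ with $A\in\I$ fill a subset of the Grassmannian with non-empty interior. So one of them is in general position with respect to $V$. For this $A$ the projection of $u_AV$ to the first $m$ coordinates has dimension $\min\{k,m\}$. This means that $u_A\xi$ has a non-zero leading coordinate. By compactness of the set of such $\xi$,
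$$
\sup_{A\in\I}|a(tv)u_A\xi|\ \gg\ e^{\theta t/2}\ .
$$

A subgroup of $z$ of rank $k$ has covolume $\gg\lambda(z)^k$ by Minkowski's theorem, and covolume at least one if $k=d$. Therefore (\ref{qnd}) applies with $g=a(tv)$ and some
$$
\rho\ \gg\ \min\{1,\,e^{\theta t/(2d)}\lambda(z)\}\ .
$$
It shows that the integral is $\ll\rho^{-\alpha/2}$, as required. \done

\begin{lemma}\label{equi}
There is a constant $\gamma$ with $0<\gamma\le\alpha\theta/(4d)$ such that, for every $\theta$--admissible $v$, all $t$ exceeding a constant, every $z\in X$ and every Borel set $E\subset X$,
$$
|\{A\in\I:a(tv)u_Az\in E\}|\ \ll\ \mu(E^\delta)+\delta F(z)\ ,\qquad\text{where }\delta:=e^{-\gamma t}\ .
$$
\end{lemma}

\noindent{\bf Proof.} Let $v_*:=\frac{\theta}{2d}(n,\dots,n,-m,\dots,-m)$, with $m$ positive coordinates. Put $g:=a(tv_*)$ and $h:=a(t(v-v_*))$. Note that $v-v_*$ is $(\theta/2)$--admissible. Let $\rho:=e^{-\gamma_0t}$, where $\gamma_0>0$ is a small constant.

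For $Y\in\rho\I$ we have $u_Yh=hu_{Y'}$ with $Y'\in\rho\I$. Translating $A$ by $Y'$ changes the measure in question by $O(\rho)$. On averaging over $Y$, we see that this measure equals
\begin{equation}\label{avg}
\int_\I P(hu_Az)\,dA+O(\rho)\ ,\qquad P(y):=\rho^{-mn}\,|\{Y\in\rho\I:gu_Yy\in E\}|\ .
\end{equation}

Suppose that $\lambda(y)\ge\rho^{1/(2d)}$, so that the injectivity radius at $y$ is $\gg\rho^{1/2}$. Consider the points $\exp(Z)u_Yy$, where $Y$ belongs to the set defining $P(y)$ and $Z$ is a traceless lower block triangular matrix of norm less than $\rho$. They form a set of measure $\gg\rho^{\dim G}P(y)$ inside a ball of radius $O(\rho)$. Conjugation by $g$ does not increase the norm of $Z$, so this set is contained in $g^{-1}E^\rho$. By (\ref{mixsets}),
$$
P(y)\ \ll\ \mu(E^{2\rho})+\rho^{-C_0-\dim G}\|g\|^{-\kappa}\ \ll\ \mu(E^{2\rho})+\rho\ ,
$$
provided that $\gamma_0$ is small enough.

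By Lemma \ref{drift}, the set of $A\in\I$ with $\lambda(hu_Az)<\rho^{1/(2d)}$ has measure $\ll\rho^{\alpha/(4d)}F(z)$. On this set we use $P\le1$. The lemma now follows from (\ref{avg}), with $\gamma:=\alpha\min\{\theta,\gamma_0\}/(4d)$. \done

\subsection{Repeated visits to small sets}

The next lemma will be used twice, on very different time scales. Its proof controls excursions to infinity by an integral inequality, in the manner of \cite{EMM,KKLM}.

\begin{lemma}\label{LD}
For every $\eta>0$ there are $c(\eta)>0$ and $L(\eta)$ with the following property. Let $v$ be $\theta$--admissible, $L\ge L(\eta)$, $t_*\ge L/2$ and $N\in\N$. Let $E_0,\dots,E_{N-1}$ be Borel subsets of $X$ with
$$
\mu(E_i^\delta)\le e^{-\eta L}\ ,\qquad\text{where }\delta:=e^{-\gamma L/4}\ .
$$
Let $H$ be the set of $y\in X$ such that $a((t_*+iL)v)y\in E_i$ for at least $N/16$ values of $i$. Then
$$
\mu(H)\ll e^{-c(\eta)LN}\qquad\text{and}\qquad|\{A\in\I:\Lambda_A\in H\}|\ll e^{-c(\eta)LN}\ .
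$$
\end{lemma}

\noindent{\bf Proof.} We show that for all $z\in X$
\begin{equation}\label{LDz}
|\{A\in\I:u_Az\in H\}|\ \ll\ F(z)\,e^{-c(\eta)LN}\ .
\end{equation}
The two assertions follow on integrating over $z$ and on taking $z=\Z^d$.

Let $A_0,Y_0,\dots,Y_{N-1}$ be independent random matrices, with $A_0$ uniform in $[-2,1]^{mn}$ and each $Y_i$ uniform in $\I$. Put $\tau_i:=t_*+(i-\frac12)L\ge0$ and define
$$
y_0:=a(\tau_0v)u_{A_0}z,\qquad y_{i+1}:=a(Lv)u_{Y_i}y_i,\qquad z_i:=a(Lv/2)u_{Y_i}y_i\ .
$$
Define $B_i$ by $u_{B_i}=a(-\tau_iv)u_{Y_i}a(\tau_iv)$, and let $A:=A_0+\sum B_i$. For large $L$ the entries of $\sum B_i$ lie in $[0,2]$. Hence the distribution of $A$ has density $3^{-mn}$ on $\I$. Moreover
$$
z_i\ =\ a((t_*+iL)v)\,u_{A_0+B_0+\dots+B_i}\,z\ ,
$$
and this point is within $O(e^{-\theta L})$ of $a((t_*+iL)v)u_Az$. For large $L$ this distance is less than $\delta/2$. Let $\chi_i$ be the indicator function of the event $z_i\in E_i^{\delta/2}$. It suffices to estimate the probability that $\sum\chi_i\ge N/16$.

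Let $b:=\min\{\eta/2,\gamma/8\}$, and let $\Ex_i$ denote expectation conditional on $A_0,Y_0,\dots,Y_{i-1}$. We claim that for some constant $C_1$
\begin{equation}\label{step}
\Ex_i\big(e^{bL\chi_i}F(y_{i+1})^{1/2}\big)\ \le\ C_1F(y_i)^{1/2}\ .
\end{equation}

\noindent{\bf Case (i):} $F(y_i)\le e^{\gamma L/4}$. Lemma \ref{drift} gives $\Ex_iF(y_{i+1})\ll1$. Lemma \ref{equi} with $t=L/2$ gives $\Ex_i\chi_i\ll e^{-\eta L}+e^{-\gamma L/4}$, and so $\Ex_ie^{2bL\chi_i}\ll1$. The claim follows from the Cauchy--Schwarz inequality.

\smallskip
\noindent{\bf Case (ii):} $F(y_i)>e^{\gamma L/4}$. Now Lemma \ref{drift} gives $\Ex_iF(y_{i+1})\ll e^{-\gamma L/4}F(y_i)$. The left hand side of (\ref{step}) is therefore $\ll e^{bL-\gamma L/8}F(y_i)^{1/2}$, and the claim follows again.

\smallskip
Split $[-2,1]^{mn}$ into unit cubes and apply Lemma \ref{drift} to each. This gives $\Ex F(y_0)\ll F(z)$. Iterating (\ref{step}) and using $F\ge1$, we obtain
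$$
\Ex\,e^{bL\sum\chi_i}\ \ll\ C_1^N\,F(z)\ .
$$
Markov's inequality yields (\ref{LDz}) with $c(\eta):=b/32$, as soon as $e^{bL/32}\ge C_1$. \done

\section{Proof of Theorem \ref{thm3}}

\subsection{The finite time version of Theorem \ref{thm3}}

Let $U(x):=u_Y$, where $Y$ has $(1,1)$ entry $x$ and all other entries zero. Let $\cV$ be the compact set of $\theta$--admissible vectors whose first coordinate exceeds the $(m+1)$st by exactly one. Then
\begin{equation}\label{common}
a(tv)\,U(x)\ =\ U(e^tx)\,a(tv)\qquad\text{for all }v\in\cV\ .
\end{equation}
Put
$$
\beta\ :=\ \frac{\kappa\theta}{7d\,(C_0+d^3+1)}
$$
and fix a power of two $J\ge52/(\gamma\beta)$. We say that $(v_0,\dots,v_k)\in\cV^{k+1}$ is {\em lacunary} if the distances $h_j:=|v_j-v_0|$ satisfy
$$
h_1>0,\qquad h_{j-1}<\beta h_j\quad(2\le j\le k),\qquad h_k<1/J\ .
$$

\begin{theorem}\label{thm4}
There is a constant $c_0=c_0(m,n,\theta)>0$ with the following property. For every non-empty open set $O\subset X$ there are $k\in\N$ and $L>0$ such that
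$$
\big|\{A\in\I\,:\,a(tv_j)\Lambda_A\notin O\ \text{ for all }0\le t\le2T,\ 1\le j\le k\}\big|\ \le\ e^{-c_0T}
$$
whenever $(v_0,\dots,v_k)$ is lacunary and $T=2^pL$, with $p\in\N$ sufficiently large in terms of $O$ and a lower bound for $h_1$.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{thm3} modulo Theorem \ref{thm4}.} Since $\theta$ is arbitrary and $\Lambda_A$ depends only on $A$ modulo one, it is enough to consider $\cE_{2\theta}\cap\I$. The map
$$
\bw\ \mapsto\ (r_1,\dots,r_m,-s_1,\dots,-s_n)/(r_1+s_1)
$$
is an injection of $\cW_{2\theta}$ into $\cV$, and it merely reparametrizes the trajectories. Fix a countable family of balls $O\subset X$, with dense centres and all rational radii. Let $2O$ denote the concentric ball of twice the radius.

Let $A\in\cE_{2\theta}\cap\I$. For some $O$ in our family there are infinitely many $v\in\cV$ such that $a(tv)\Lambda_A\notin2O$ for all $t\ge0$. Let $v_0$ be a limit point of these vectors and let $k=k(O)$. Choosing $v_k,v_{k-1},\dots,v_1$ from among them in turn, we obtain a lacunary tuple. The lacunary tuples form an open subset of $\cV^{k+1}$, and hence a countable union of compact sets $\mathcal K$. Let $Z(O,\mathcal K)$ be the set of $A\in\I$ for which some tuple in $\mathcal K$ satisfies
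$$
a(tv_j)\Lambda_A\notin2O\qquad(t\ge0,\ 1\le j\le k)\ .
$$
We have covered $\cE_{2\theta}\cap\I$ by countably many such sets. It remains to bound their upper box dimensions uniformly.

Given a small $\ve>0$, choose $T=2^pL$ with $e^{-10T/\theta}<\ve\le e^{-5T/\theta}$. Take a $T^{-2}$--dense subset of $\mathcal K$ with $\ll_k T^{2d(k+1)}$ elements. Let $A'$ be within $\ve$ of some $A\in Z(O,\mathcal K)$. Let $(v_j)$ be a tuple associated with $A$, and let $(v_j')$ be the nearest tuple in our subset. For $0\le t\le2T$ the distance between $a(tv_j')\Lambda_{A'}$ and $a(tv_j)\Lambda_A$ is
$$
\ll\ T^{-1}+\ve\,e^{4T/\theta}\ ,
$$
which tends to zero with $\ve$. So for small $\ve$ the former lattice lies outside $O$. By Theorem \ref{thm4}, the $\ve$--neighbourhood of $Z(O,\mathcal K)$ has measure $\ll_kT^{2d(k+1)}e^{-c_0T}$. For small $\ve$ this is at most $\ve^{c}$, where $c:=c_0\theta/11$. Thus the upper box dimension of $Z(O,\mathcal K)$ is at most $mn-c$. \done

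\subsection{The effect of one further lattice}\label{further}

Fix $O$. Choose a smooth function $\varphi:X\to[0,1]$ with compact support in $O$ and with $\nu:=\int\varphi\,d\mu>0$. There is $\omega\in(0,1/2)$ such that
\begin{equation}\label{omega}
\varphi(U(x)y)=0\qquad\text{whenever }y\notin O\text{ and }|x|\le\omega\ .
\end{equation}
Let $L$ be sufficiently large in terms of $\varphi$ and $\omega$, and put
$$
M:=e^{\gamma L/16},\qquad \eta_1:=\frac{\gamma\kappa}{64},\qquad\zeta:=M^{-\kappa/4}=e^{-\eta_1L},\qquad k:=\Big\lceil\frac2\nu\,\log\frac1\zeta\Big\rceil\ .
$$
Note that $\eta_1$ does not depend on $O$. For $0\le j\le k$ and $y_1,\dots,y_j\in X$ let
$$
S(y_1,\dots,y_j)\ :=\ \frac1{2M}\int_{-M}^M\ \prod_{l=1}^j\big(1-\varphi(U(x)y_l)\big)\,dx\ ,
$$
the empty product being one. This measures how much of $[-M,M]$ is left over by the first $j$ lattices. For $j\ge1$ the failure of independence is measured by
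$$
D(y_1,\dots,y_j)\ :=\ S(y_1,\dots,y_j)-(1-\nu)\,S(y_1,\dots,y_{j-1})\ .
$$

\begin{lemma}\label{defect}
Let $1\le j\le k$.
\begin{itemize}
\item[{\rm(i)}] Moving each of $y_1,\dots,y_j$ by at most $M^{-4}$ changes $D(y_1,\dots,y_j)$ by at most $\zeta/10$.
\item[{\rm(ii)}] For all $y_1,\dots,y_{j-1}$ we have $\mu\{y:D(y_1,\dots,y_{j-1},y)>\zeta/2\}\le\zeta$.
\item[{\rm(iii)}] If $D(y_1,\dots,y_l)\le\zeta$ for at least $k/2$ indices $l\le k$, then $S(y_1,\dots,y_k)\le2\zeta/\nu$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} (i) For $|x|\le M$ the Lipschitz constant of $U(x)$ is $\ll M^2$. So the change is $\ll_\varphi kM^{-2}$. Since $k\ll_\varphi\log M$, this is at most $\zeta/10$ for large $L$.

(ii) We have
$$
D(y_1,\dots,y_{j-1},y)\ =\ \frac1{2M}\int_{-M}^Mf(x)\,\big(\nu-\varphi(U(x)y)\big)\,dx\ ,
$$
where $0\le f\le1$ and $f$ does not depend on $y$. By (\ref{mix}),
$$
\int_X D(y_1,\dots,y_{j-1},y)^2\,d\mu(y)\ \ll_\varphi\ \frac1{M^2}\int_{-M}^M\int_{-M}^M\frac{dx\,dx'}{(1+|x-x'|)^{\kappa}}\ \ll\ M^{-\kappa}\ =\ \zeta^4\ .
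$$
By Chebyshev's inequality the measure in question is $\ll_\varphi\zeta^2$. This is at most $\zeta$ for large $L$.

(iii) The sequence $\max\{0,S(y_1,\dots,y_l)-\zeta/\nu\}$ is non-increasing in $l$ and is at most one. At each of the given indices it is at most $1-\nu$ times its previous value. Its last term is therefore at most $(1-\nu)^{k/2}\le\zeta$. \done

\subsection{Proof of Theorem \ref{thm4}}

Let $k$ and $L$ be as in \S\ref{further}, with $L\ge L(\eta_1)$. Let $(v_0,\dots,v_k)$ be lacunary. Throughout, $T=2^pL$ is large in terms of $O$ and a lower bound for $h_1$. We inspect the trajectories at the $T/L$ times in
$$
\cT\ :=\ [T,2T]\cap L\big(\Z+\tfrac12\big)\ .
$$
Say that $t\in\cT$ is {\em $j$--exceptional for $A$} if
$$
D\big(a(tv_1)\Lambda_A,\dots,a(tv_j)\Lambda_A\big)\ >\ \zeta\ .
$$

In the first two steps $j$ is fixed and $h:=h_j$. Let $\ell$ be the largest number of the form $2^iL$ not exceeding $\beta hT$. Then $\ell>\beta hT/2$. Also $J\ell\le T$, and so $T/(J\ell)$ is an integer. We cut $[T,2T]$ into {\em blocks} $[\tau,\tau+\ell]$ with $\tau\in\ell\Z\cap[T,2T)$.

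\medskip
\noindent{\bf Step 1.} {\em A single block.} Fix $\tau$, and let $s$ run through the $\ell/L$ points of $[0,\ell]\cap L(\Z+\frac12)$. For $1\le l\le j$ put
$$
b_{l,s}\ :=\ a\big(\tau(v_l-v_0)+sv_l\big)\ ,
$$
so that
\begin{equation}\label{bls}
b_{l,s}\,a(\tau v_0)\Lambda_A\ =\ a((\tau+s)v_l)\Lambda_A\ .
\end{equation}
For $q>0$ let $H_\tau(q)$ be the set of $y\in X$ such that $D(b_{1,s}y,\dots,b_{j,s}y)>q\zeta$ for at least one sixteenth of the values of $s$. We show that
\begin{equation}\label{block}
\mu\big(H_\tau(0.9)\big)\ \le\ e^{-\eta_2\ell}\ ,\qquad\text{where }\eta_2:=\tfrac12\min\{1,c(\eta_1)\}\ .
\end{equation}

Write $b_{j,s}=a(sv_j)\,g$ with $g:=a(\tau(v_j-v_0))$. The coordinates of $v_j-v_0$ sum to zero, so the largest is at least $h/d$. Hence
$$
\|g\|\ \ge\ e^{hT/d}\ .
$$
On the other hand, lacunarity implies that $|\tau(v_l-v_0)+sv_l|\le3\beta hT/\theta$ for $l<j$. The same bound holds for $|sv_j|$. So $a(sv_j)$ and the elements $b_{l,s}$ with $l<j$ have Lipschitz constants at most $e^{6\beta hT/\theta}$. Put
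$$
\rho\ :=\ e^{-7\beta hT/\theta}\ .
$$
For large $T$, each of these elements sends points at distance less than $\rho$ to points at distance less than $M^{-4}$.

Let $\mathcal N$ be a maximal $\rho$--separated subset of $\{\lambda\ge\rho\}$. For $z\in\mathcal N$ let $K_z(q)$ be the set of $y\in X$ such that
$$
D\big(b_{1,s}z,\dots,b_{j-1,s}z,\,a(sv_j)y\big)\ >\ q\zeta
$$
for at least one sixteenth of the values of $s$. By Lemma \ref{defect}(i),
\begin{equation}\label{cover}
H_\tau(0.9)\ \subset\ \{\lambda<\rho\}\ \cup\ \bigcup_{z\in\mathcal N}\big(\{z\}^\rho\cap g^{-1}K_z(0.8)\big)
\end{equation}
and $K_z(0.8)^\rho\subset K_z(0.7)$.

Fix $z\in\mathcal N$, and for each $s$ consider the set
$$
\{y\in X:D(b_{1,s}z,\dots,b_{j-1,s}z,y)>0.7\,\zeta\}\ .
$$
By parts (i) and (ii) of Lemma \ref{defect}, its neighbourhood of radius $M^{-4}=e^{-\gamma L/4}$ has measure at most $\zeta=e^{-\eta_1L}$. Apply Lemma \ref{LD} to these sets, with $v=v_j$, $t_*=L/2$ and $N=\ell/L$. This gives
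$$
\mu\big(K_z(0.7)\big)\ \ll\ e^{-c(\eta_1)\ell}\ .
$$
Now apply (\ref{mixsets}) with $\delta=\rho$ to each term of the union in (\ref{cover}). Using the facts about separated sets in \S\ref{pre}, we obtain
\begin{align*}
\mu\big(H_\tau(0.9)\big)\ &\ll\ \rho+e^{-c(\eta_1)\ell}\sum_{z\in\mathcal N}\mu\big(\{z\}^{2\rho}\big)+\rho^{-d^3-C_0}e^{-\kappa hT/d}\\
&\ll\ \rho+e^{-c(\eta_1)\ell}\ .
\end{align*}
Here the third term on the first line equals $\rho$, by the choice of $\beta$. Since $\rho\le e^{-\ell}$, this proves (\ref{block}) for large $T$.

\medskip
\noindent{\bf Step 2.} {\em All blocks.} As a multiple of $T$, the exponent in (\ref{block}) is proportional to $h$, which may be very small. We compensate for this by using the number of blocks, which is proportional to $1/h$.

For all $l\le j$ we have $|\tau(v_l-v_0)+sv_l|\le3hT$, since $\beta\le\theta$. So every $b_{l,s}$ has Lipschitz constant at most $e^{6hT}\le e^{12\ell/\beta}$. Put $L':=J\ell$ and $\delta':=e^{-\gamma L'/4}$. By the choice of $J$ we have $\delta'\le e^{-13\ell/\beta}$. For large $T$, Lemma \ref{defect}(i) and (\ref{block}) therefore give
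$$
\mu\big(H_\tau(1)^{\delta'}\big)\ \le\ \mu\big(H_\tau(0.9)\big)\ \le\ e^{-\eta_3L'}\ ,\qquad\text{where }\eta_3:=\eta_2/J\ .
$$

The left endpoints $\tau$ of the blocks split into $J$ arithmetic progressions, each with difference $L'$ and $T/L'$ terms. Apply Lemma \ref{LD} to each progression, with $v=v_0$, with $L'$ in place of $L$, and with the sets $H_\tau(1)$. We find that, outside a set of $A\in\I$ of measure $\ll e^{-c(\eta_3)T}$, fewer than one sixteenth of the blocks satisfy
$$
a(\tau v_0)\Lambda_A\in H_\tau(1)\ .
$$
By (\ref{bls}), in each of the other blocks fewer than one sixteenth of the times in $\cT$ are $j$--exceptional. Hence at most one eighth of all the times in $\cT$ are $j$--exceptional for $A$.

Call $A$ {\em typical} if this last statement holds for every $j\le k$. We have shown that
\begin{equation}\label{atyp}
|\{A\in\I:A\text{ is not typical}\}|\ \ll\ k\,e^{-c(\eta_3)T}\ .
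\end{equation}
The exponent $c(\eta_3)$ depends only on $m$, $n$ and $\theta$.

\medskip
\noindent{\bf Step 3.} {\em Typical matrices.} Let $N:=T/L$. If $A$ is typical, then at most $N/4$ times in $\cT$ are $j$--exceptional for more than $k/2$ values of $j$. By Lemma \ref{defect}(iii), there is a set $\cT'\subset\cT$ with $\#\cT'=N/2$ such that
\begin{equation}\label{small}
S\big(a(tv_1)\Lambda_A,\dots,a(tv_k)\Lambda_A\big)\ \le\ 2\zeta/\nu\qquad\text{for all }t\in\cT'\ .
\end{equation}

Fix $\cT'$, and fix all entries of $A$ other than the $(1,1)$ entry $x$. Let $\Sigma$ be the set of $x\in[0,1]$ for which $A$ satisfies (\ref{small}) and belongs to the set in Theorem \ref{thm4}. Let $n(t)$ be the least number of intervals of length $e^{-t}$ needed to cover $\Sigma$. Clearly
\begin{equation}\label{triv}
n(t)\ \le\ 2e^L\,n(t-L)\ .
\end{equation}

Suppose that $t\in\cT'$. Consider an interval of length $Me^{-t}$ containing a point $x_0\in\Sigma$. Let $y_1,\dots,y_k$ be the lattices appearing in (\ref{small}) for $x=x_0$. Every point of $\Sigma$ in this interval has the form $x_0+e^{-t}\xi$ with $|\xi|\le M$. By (\ref{common}), the corresponding lattices are $U(\xi)y_1,\dots,U(\xi)y_k$, and none of them lies in $O$. By (\ref{omega}), the integrand defining $S(y_1,\dots,y_k)$ equals one within distance $\omega$ of $\xi$. So (\ref{small}) shows that a $1$--separated set of such $\xi$ has at most $4\zeta M/(\nu\omega)$ elements. An interval of length $e^{-(t-L)}$ is covered by at most $2e^L/M$ intervals of length $Me^{-t}$. It follows that
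\begin{equation}\label{gain}
n(t)\ \le\ C_2\,\zeta\cdot2e^L\,n(t-L)\qquad(t\in\cT')\ ,
\end{equation}
where $C_2:=8/(\nu\omega)$ does not depend on $L$.

Start from the bound $n(t)\le2e^t$ at $t=T-L/2$, and apply (\ref{triv}) or (\ref{gain}) at each time in $\cT$. This gives
$$
|\Sigma|\ \le\ 2^{N+1}(C_2\zeta)^{N/2}\ .
$$
Now integrate over the other entries of $A$ and sum over the at most $2^N$ choices of $\cT'$. We may assume that $L$ was chosen so large that $16\,C_2\le\zeta^{-1/2}$. The typical matrices in the set of Theorem \ref{thm4} then have measure at most
$$
2\,(16\,C_2\zeta)^{N/2}\ \le\ 2\,\zeta^{N/4}\ =\ 2\,e^{-\eta_1T/4}\ .
$$
Together with (\ref{atyp}), this proves Theorem \ref{thm4} with
$$
c_0\ :=\ \tfrac12\min\{c(\eta_3),\,\eta_1/4\}\ .
$$
The proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are now complete. \done

\section{Various generalizations}

\subsection{Other norms}

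Dirichlet improvability can be defined with respect to any norm on $\R^d$; see \cite{KR}. One asks that the length of a shortest vector along the trajectory eventually stays below a constant smaller than its maximum over $X$. Such a trajectory is not dense. By Corollary \ref{cor1}, the matrices which are Dirichlet improvable in this sense for every weight in a given uncountable set have packing dimension less than $mn$. The norm may even vary with the weight.

\subsection{Weights with zero coordinates}

It is customary to allow some coordinates of $\bw$ to vanish. One then defines $\Bad(\bw)$ by deleting the corresponding rows and columns of $A$. The equivalence of (i) and (ii) in Theorem \ref{thm1} has the following consequence for such weights. An uncountable set $W$ has an uncountable subset on which the same coordinates vanish. Theorem \ref{thm1} applies to the submatrix that remains, and the deleted entries contribute only a Euclidean factor. Hence $\bigcap_{\bw\in W}\Bad(\bw)$ again has packing dimension less than $mn$.

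\end{document}
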